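\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\CoT}{{\sf CoT}}
\newcommand{\CoC}{{\sf CoC}}
\newcommand{\OsT}{{\sf OsT}}
\newcommand{\OsC}{{\sf OsC}}
\newcommand{\PaT}{{\sf PaT}}
\newcommand{\PaC}{{\sf PaC}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\title{Randomness for Free, Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Doyen, Gimbert, and Henzinger classified the games on graphs in which
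randomness can be removed from the transitions or from the strategies. They left
one case open: in a turn-based stochastic game with complete observation and a
Borel objective, does a randomized optimal strategy imply a pure one? We prove
that it does, as a special case of a characterization. Suppose that player~1 must
keep the expectation of a Borel payoff vector in a set $C\subseteq\R^d$. Pure
strategies are as powerful as randomized ones in all countable turn-based games
with public observation if and only if the complement of $C$ is convex. This
covers strict and non-strict thresholds, lexicographic thresholds, and finite
disjunctions of them. The statement fails for countable disjunctions. For
transitions, we replace the exponential reductions for partial-observation games
by polynomial ones, and we show that algebraic probabilities can also be
eliminated.
\end{abstract}

\section{Introduction}

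\noindent{\bf Games and randomness.}
In a game on a graph, two players choose actions for infinitely many rounds, and
an objective specifies which of the resulting plays are good for player~1. Chance
can enter through the transition function and through the strategies. Chatterjee,
Doyen, Gimbert, and Henzinger~\cite{CDGH} call randomness \emph{free} in
transitions if the games of a class reduce to deterministic games of the same
class. They call it free in strategies if pure strategies achieve whatever
randomized strategies achieve.

\head{What is known.}
According to~\cite{CDGH}, rational transition probabilities are free in every
class of two-player games except turn-based games with complete observation.
Their reductions take exponential time when a player has partial observation.
Randomness in strategies is free in partially observable Markov decision
processes (POMDPs)~\cite{CDGH}. In turn-based games with complete observation it
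is free up to any error $\varepsilon>0$, by the work of Martin~\cite{Mar98} (see
also~\cite{MS98}). The case $\varepsilon=0$ is posed as an open problem
in~\cite[Section~4]{CDGH}.

\head{Related work.}
Gimbert and Horn~\cite{GH10} construct optimal strategies in finite turn-based
games with tail objectives, by restarting a strategy whenever its prospects become
poor. Kiefer, Mayr, Shirmohammadi, and Wojtczak~\cite{KMSW17} use this idea to
prove that countable turn-based games with almost-sure Borel objectives are
strongly determined. Their method is suited to the qualitative cases of the open
problem, but they also show that strong determinacy fails for thresholds between
$0$ and~$1$. For POMDPs, Main and Randour~\cite{MR25} extend the result
of~\cite{CDGH} to lexicographically ordered payoff vectors that are integrable
under all strategies. With two players, pure strategies are known to suffice in
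finite games for particular payoffs, such as disjunctions of total-reward,
reachability, or safety thresholds~\cite{CFKSW13,WW21} and lexicographic
reachability-safety objectives~\cite{CKWW20}.

\head{Contribution.} Our results are the following.
\begin{enumerate}
\item \emph{Exact derandomization of strategies.}
We consider countable turn-based games in which both players see the actions and
the same observation of the state. This class contains POMDPs and turn-based games
with complete observation. Let $f$ be a Borel payoff vector that is integrable
under all strategies, and let $C\subseteq\R^d$ have a convex complement. If a
randomized strategy ensures $\E f\in C$, then so does a pure strategy
(Theorem~\ref{thm:main}). This solves the open problem of~\cite{CDGH} and extends
the lexicographic theorem of~\cite{MR25} to two players.

\item \emph{Limits of derandomization.}
The conclusion fails for every set $C$ whose complement is not convex. It also
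fails for countably many payoffs (Example~\ref{ex:countable}).

\item \emph{Polynomial elimination of probabilistic transitions.}
In every class where rational probabilities are free, they can be eliminated in
polynomial time, and each round is simulated by a fixed number of rounds.
Algebraic probabilities are free in the same classes
(Theorem~\ref{thm:transitions}). For concurrent parity games with complete
observation, no other probabilities are free.
\end{enumerate}

\section{Definitions}

\noindent{\bf Games.}
We use the model of~\cite{CDGH}. A game
$G=\langle S,A_1,A_2,\delta,\mathcal O_1,\mathcal O_2\rangle$ has a set $S$ of
states, action sets $A_1,A_2$, a distribution $\delta(s,a,b)$ on $S$ for each
state and pair of actions, and partitions $\mathcal O_1,\mathcal O_2$ of $S$ into
observations. A player whose observations are singletons has \emph{complete
observation} and, as in~\cite{CDGH}, sees the whole history. Any other player sees
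only the observations of the states and his or her own actions. A \emph{strategy}
maps what the player has seen to a distribution on actions. It is \emph{pure} if
all these distributions are Dirac. By Kuhn's theorem~\cite{Aum64}, a strategy with
private random memory is equivalent to a strategy in this sense.

The prefixes {\sf Co}, {\sf Os}, and {\sf Pa} denote the games in which both
players, at least one player, or possibly neither player has complete observation.
The suffix {\sf C} stands for concurrent games. The suffix {\sf T} stands for
turn-based games, where each state has an owner whose action alone determines the
distribution of the next state. A game is \emph{deterministic} if every
$\delta(s,a,b)$ is Dirac.

\head{Objectives and payoffs.}
An initial state $s$ and strategies $\sigma,\pi$ of players~1 and~2 induce a
probability measure $\Prb_s^{\sigma,\pi}$ on plays, with expectation
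$\E_s^{\sigma,\pi}$. An \emph{objective} is a Borel set
$\varphi\subseteq S^\omega$. A \emph{payoff} is a Borel function $f$ from plays
to~$\R^d$. It is \emph{integrable} (from $s$) if
$\E_s^{\sigma,\pi}\|f\|<\infty$ for all $\sigma,\pi$. A strategy $\sigma$
\emph{ensures} a property if $\Prb_s^{\sigma,\pi}$ has that property for
every~$\pi$. It is \emph{optimal} for $\varphi$ if it ensures
$\Prb(\varphi)\ge\sup_{\sigma'}\inf_{\pi'}\Prb_s^{\sigma',\pi'}(\varphi)$. We write
$\ge_\lex$ for the lexicographic order on $\R^d$.

\head{Public observation.}
A \emph{turn-based game with public observation} has countably many states and
actions and a single observation partition, in which states with the same
observation have the same owner. Both players see the \emph{public history}
$o_0c_0o_1\dots o_n$, where $o_i$ is the observation of the $i$-th state and $c_i$
is the action of its owner. We do not record an action for the idle player: it
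could serve only as a random number, which a randomized strategy can generate
privately. \CoT\ games are the case of singleton observations, and POMDPs are the
case where player~1 owns every state.

\head{Arenas.}
An \emph{arena} is a countable rooted tree $T$ without leaves, each node of which
belongs to player~1 or to player~2. Each player-2 node $h$ has a nonempty set
$\Delta(h)$ of distributions on its children. A strategy $\sigma$ selects an
arbitrary distribution $\sigma(h)$ on the children of each player-1 node. A
strategy $\pi$ selects $\pi(h)\in\Delta(h)$ at each player-2 node. A \emph{chance
node} is a player-2 node with $|\Delta(h)|=1$. Plays are infinite branches
$x=x_0x_1\dots$. We write $\Prb_h^{\sigma,\pi}$ for the measure on the plays
through $h$ obtained by starting at $h$, and omit $h$ when it is the root. For a
distribution $p$ and a function $w$ on nodes, let $p(w)=\sum_y p(y)w(y)$.

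\begin{theorem}[Martin]\label{thm:martin}
Let $T$ be an arena in which all nodes belong to player~2, let $g$ be a Borel
function from plays to $[0,1]$, and let $c<\inf_\pi\E^\pi g$. There is a function
$w:T\to[0,1]$ such that $w(\rt)\ge c$, $w(h)\le p(w)$ for all $h$ and
$p\in\Delta(h)$, and $\limsup_n w(x_n)\le g(x)$ for every play~$x$.
\end{theorem}

\noindent{\bf Discussion of Theorem~\ref{thm:martin}.}
This is the one-player case of the construction in~\cite{Mar98}. Closely related
statements appear in game-theoretic probability~\cite{TDB21}. Since we allow
countable branching and arbitrary sets $\Delta(h)$, the appendix gives Martin's
argument in our setting. We also use L\'evy's zero-one law: for integrable $g$,
the sequence $\E_{x_n}^{\sigma,\pi}g$ converges to $g(x)$ almost surely
under~$\Prb_h^{\sigma,\pi}$.

\section{Randomness for Free in Transitions}

All games in this section are finite. A reduction from $(G,\varphi)$ to
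$(G',\varphi')$, with $S\subseteq S'$, is
\emph{threshold-preserving}~\cite{CDGH} if the following holds for all $s\in S$,
$\eta\in\R$, and ${\bowtie}\in\{>,\ge\}$: player~1 can ensure
$\Prb_s(\varphi)\bowtie\eta$ in $G$ if and only if she can ensure
$\Prb_s(\varphi')\bowtie\eta$ in $G'$.

The binary gadgets of Zwick and Paterson~\cite{ZP96} fail under partial
observation, because their running time reveals information about the state. The
reductions of~\cite{CDGH} avoid this by using as many actions as the common
denominator of all probabilities. We construct small gadgets that reveal nothing.
They are jointly controlled lotteries in the sense of Aumann and
Maschler~\cite{AM95}.

\subsection{Simulating a coin}

Consider a finite concurrent game with an initial state, two terminal states $0$
and $1$, and one observation partition in which $\{0,1\}$ is a block. The
\emph{view} of a player is the sequence of observations and own actions until
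termination. The game is a \emph{$p$-coin} if each player has an \emph{honest}
strategy, depending only on the view, with two properties.
\begin{itemize}
\item[(C1)] Against every strategy of the opponent, even one that sees the whole
history, the game ends in $1$ with probability $p$ and in $0$ with probability
$1-p$.
\item[(C2)] Against every strategy that depends only on the opponent's view, the
terminal state is independent of that view.
\end{itemize}

\begin{lemma}\label{lem:rational}
For integers $0<r<N$, one can construct in time polynomial in $\log N$ a
deterministic $(r/N)$-coin with two actions per player and $O(\log N)$ states, in
which all plays have the same length.
\end{lemma}

\begin{proof}
Let $p=r/N$, $k=\lceil 2\log_2N\rceil$, $c=\lfloor 2^k/N\rfloor+1$, and
$t=cN/2^k$. Then $t>1$ and $c(N-1)\le 2^k-2^k/N+N-1<2^k$. Hence the matrix
\[
Q=\begin{pmatrix}1&0\\ 1-(1-p)t&pt\end{pmatrix}
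 =\frac1{2^k}\begin{pmatrix}2^k&0\\ 2^k-c(N-r)&cr\end{pmatrix}
\]
has entries in $[0,1]$ that are multiples of $2^{-k}$. The probability vectors
$\alpha=(1-1/t,\,1/t)^\top$ and $\beta=(p,\,1-p)^\top$ satisfy
$\alpha^\top Q=(p,p)$ and $Q\beta=(p,p)^\top$.

In the first round, player~1 chooses a row $i$ and player~2 a column $j$. In each
of the next $k$ rounds both choose a bit. The exclusive-ors of these pairs of bits
are the binary digits of an integer $U<2^k$, most significant digit first. The game
ends in $1$ if $U<2^kQ_{ij}$ and in $0$ otherwise. A state stores $i$, $j$, the
round number, and the result of the comparison so far. Only the round number is
observed.

The honest strategies use $\alpha$ and $\beta$ in the first round, and uniform
bits afterwards. If either player is honest, then $Q_{ij}$ has expectation $p$ and
$U$ is uniform given $(i,j)$. This proves (C1). An opponent restricted to his view
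chooses his action sequence independently of the honest player. Applying (C1) to
each fixed sequence gives (C2).
\end{proof}

\begin{lemma}\label{lem:algebraic}
For every algebraic $p\in(0,1)$ there is a $p$-coin with rational transition
probabilities.
\end{lemma}

\begin{proof}
Let $\lambda=p/(1-p)$, and let $M$ be the companion matrix of the minimal
polynomial of $\lambda$ over $\mathbb Q$. Since $\lambda$ is a simple eigenvalue,
it has real left and right eigenvectors $\ell,v$ with $\ell^\top v=1$. Write
$\ell=\sum_i\alpha_i\ell_i$ and $v=\sum_j\beta_jv_j$ as convex combinations of the
corners of small rational boxes around them. Put $X_{ij}=\ell_i^\top Mv_j$ and
$Y_{ij}=\ell_i^\top v_j$. These numbers are rational. They are close to $\lambda$
and $1$ respectively, and hence positive, if the boxes are small enough. Moreover
\[
\alpha^\top X=\lambda\,\alpha^\top Y,\qquad X\beta=\lambda\,Y\beta .
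\]
Scale $X$ and $Y$ by one positive rational so that $X_{ij}+Y_{ij}\le1$ for
all~$i,j$.

The coin has a single non-terminal state. Under actions $(i,j)$ it ends in $1$
with probability $X_{ij}$, ends in $0$ with probability $Y_{ij}$, and otherwise
repeats. The honest strategies play $\alpha$ and $\beta$ in every round. The game
ends almost surely. If one player is honest, then after every history and for
every action of the opponent, the probabilities of ending in $1$ and in $0$ are in
ratio $\lambda:1$. This gives (C1) and (C2).
\end{proof}

\subsection{Simulating the transition function}

We use the same sequence of coins in every state. For each triple $e=(s,a,b)$,
partition $(0,1]$ into half-open intervals of lengths $\delta(e)(s')$, one for each
$s'\in S$. Let $0=t_0<t_1<\dots<t_{m+1}=1$ list the endpoints of all these
intervals, so that $m\le|S|^2|A_1||A_2|$. Let $\mathrm{next}(e,j)$ be the state
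whose interval for $e$ contains $(t_{j-1},t_j]$, and put
\[
p_j=\frac{t_j-t_{j-1}}{1-t_{j-1}}\qquad(1\le j\le m).
\]
Toss independent coins with biases $p_1,\dots,p_m$. Let $J$ be the index of the
first that shows $1$, or $m+1$ if there is none. Then $J=j$ with probability
$t_j-t_{j-1}$, so $\mathrm{next}(e,J)$ has distribution $\delta(e)$.

Given a $p_j$-coin for each $j$, define $G'$ as follows. After actions $a,b$ at a
state $s\in S$, the players play all $m$ coins in order, and the game moves to
$\mathrm{next}(e,J)$. An intermediate state stores $e$, the index of the first $1$
if there has been one, the index $j$ of the current coin, and the current state
$q$ of that coin. A player with complete observation in $G$ keeps it. Any other
player keeps the old observations on $S$, and at an intermediate state observes
only $j$ and the observation of $q$. An action of $G'$ is a pair of an action of
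$G$ and a coin action, of which only the relevant component has an effect. (By
duplicating actions, we may assume that all coins have the same actions.)

A play that visits $S$ infinitely often is in $\varphi'$ if and only if its
projection on $S$ is in $\varphi$. The remaining plays may be classified in any
Borel way. In particular, a parity objective is translated by giving the largest
priority to the new states.

\begin{lemma}\label{lem:substitution}
The reduction from $(G,\varphi)$ to $(G',\varphi')$ is threshold-preserving.
\end{lemma}

\begin{proof}
For a strategy $\sigma$ of $G$, let $\sigma^\uparrow$ play honestly in the coins
and follow $\sigma$ on $S$, ignoring what happened inside the coins. We claim that
for every strategy $\pi'$ of $G'$ there is a strategy $\pi$ of $G$ with
\begin{equation}\label{eq:simulate}
\Prb_s^{\sigma^\uparrow,\pi'}(\varphi')=\Prb_s^{\sigma,\pi}(\varphi)
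\qquad\text{for all }\sigma .
\end{equation}
By (C1), conditionally on the history before a block of $m$ coins, the block
terminates almost surely and its results are independent with biases
$p_1,\dots,p_m$. The next state therefore has distribution $\delta(e)$. The
strategy $\pi$ privately generates what player~2 would have seen in each block and
feeds it to $\pi'$. There are two cases.

If player~2 has complete observation, he waits until he has seen $e$ and the next
state $s'$. He then samples the transcript of the block from its distribution
under $\pi'$ and honest play, conditioned on leading to $s'$.

Otherwise, (C2) applied to each coin in turn shows that his view of the block is
independent of $J$, given the history before the block. The distribution of this
view depends only on what he has seen before, so he can sample it himself.

In both cases, induction on the number of rounds shows that the history of $G$ and
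the simulated view have the same joint distribution as in $G'$. This
proves~\eqref{eq:simulate}. Thus, if $\sigma$ ensures a threshold in $G$, then
$\sigma^\uparrow$ ensures it in $G'$. By symmetry, for every $\sigma'$ there is
$\sigma$ with
$\Prb_s^{\sigma,\pi}(\varphi)=\Prb_s^{\sigma',\pi^\uparrow}(\varphi')$ for
all~$\pi$, which gives the converse.
\end{proof}

\begin{theorem}\label{thm:transitions}
Let $\mathcal C$ be one of \CoC, \OsC, \OsT, \PaC, \PaT. There is a
threshold-preserving reduction from the finite $\mathcal C$ games with algebraic
probabilities to the finite deterministic $\mathcal C$ games. For rational
probabilities written in binary, it is computable in polynomial time and simulates
each round by a fixed number of rounds.
\end{theorem}

\begin{proof}
If the probabilities are rational, the $p_j$ have polynomial bit length.
Lemma~\ref{lem:substitution} with the coins of Lemma~\ref{lem:rational} gives, in
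polynomial time, a deterministic concurrent game in which the same players have
complete observation. If the probabilities are algebraic, so are the $p_j$, and we
first make the game rational by Lemmas~\ref{lem:algebraic}
and~\ref{lem:substitution}. For the turn-based classes we finish
with~\cite[Theorem~6]{CDGH}, which gives threshold-preserving polynomial-time
reductions from \OsC\ to \OsT\ and from \PaC\ to \PaT. These split each round in
two by inserting a deterministic move, so they keep the game deterministic.
\end{proof}

\begin{remark}[Transcendental probabilities]
The values of a finite deterministic \CoC\ game with a parity objective are
definable in the ordered field of reals~\cite{dAM04}, and are therefore algebraic.
A Markov chain that reaches a target with transcendental probability cannot be
reduced to such a game.
\end{remark}

\section{Randomness for Free in Strategies}

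For POMDPs, it suffices to fix the coin tosses of a randomized strategy in
advance~\cite[Lemma~1]{CDGH}. With an opponent, this can fail for every choice of
the tosses.

\begin{example}
In each round player~2 announces a bit, and then player~1 does. Player~1 wins if
the two bits differ in some round. Playing uniformly wins almost surely. Fixing
the tosses gives a strategy that announces a fixed sequence, and it loses against
the opponent who announces the same sequence.
\end{example}

Our pure strategies instead react to the play so as to keep a suitable martingale
bounded. Describing null sets by unbounded martingales goes back to
Ville~\cite{Vil39}, and martingales that bet on only some of the moves are used
in on-line randomness~\cite{CSVV08}. Lemma~\ref{lem:approx} below is a form of the
method of conditional expectations.

\subsection{Tests}

Fix an arena $T$ and a strategy $\sigma$. We assume that $T$ is \emph{reduced}:
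every node has positive probability under $\sigma$ and some $\pi$. This is
achieved by deleting the other nodes. In particular, every $\sigma(h)$ has full
support.

A \emph{test} is a function $\theta:T\to(0,\infty)$ such that
$\theta(h)=\sigma(h)(\theta)$ at player-1 nodes, and $\theta(y)=\theta(h)$ for
every child $y$ of a player-2 node~$h$. A pure strategy $\rho$ \emph{passes}
$\theta$ from $h$ if $\theta$ is bounded along each play that goes through $h$ and
then follows~$\rho$. The bound may depend on the play. A sum of two tests is a
test, and a strategy that passes the sum passes both. Every player-1 node $h$ has a
child $y$ with $\theta(y)\le\theta(h)$. A pure strategy that always chooses such a
child is called \emph{cautious}. It passes $\theta$ from every node.

\begin{lemma}\label{lem:null}
Let $N$ be a Borel set with $\Prb^{\sigma,\pi}(N)=0$ for all $\pi$. There is a
test $\theta$ such that $\Prb_h^{\rho,\pi}(N)=0$ for every node $h$, every pure
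$\rho$ that passes $\theta$ from $h$, and every~$\pi$.
\end{lemma}

\begin{proof}
Regard the player-1 nodes as chance nodes governed by $\sigma$. Applied to
$1-\mathbf 1_N$, Theorem~\ref{thm:martin} gives functions $w_k$ with
$w_k(\rt)\ge1-2^{-k}$. Put $M=1+\sum_{k\ge1}(1-w_k)$. Then $M(\rt)\le2$, and
$p(M)\le M(h)$ whenever $p=\sigma(h)$ or $p\in\Delta(h)$. Since $T$ is reduced,
$M$ is finite everywhere. For $x\in N$, each $w_k(x_n)$ tends to $0$, so
$M(x_n)\to\infty$.

Let $\theta$ be the test with $\theta(\rt)=1$ and
$\theta(y)=\theta(h)M(y)/\sigma(h)(M)$ for each child $y$ of a player-1 node $h$.
For such a child,
\[
\frac{M(y)}{\theta(y)}=\frac{\sigma(h)(M)}{\theta(h)}\le\frac{M(h)}{\theta(h)} .
\]
At a player-2 node we have $p(M/\theta)\le M(h)/\theta(h)$ for all
$p\in\Delta(h)$. Hence $M/\theta$ is a nonnegative supermartingale under
\emph{every} pair of strategies, and it is bounded along almost every play. If
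$\rho$ passes $\theta$, then $M$ is also bounded along almost every play, so $N$
has probability~$0$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $g$ be a bounded real payoff, $\theta$ a test, $h$ a node, and
$c<\inf_\pi\E_h^{\sigma,\pi}g$. Some pure strategy passes $\theta$ from $h$ and
ensures $\E_hg\ge c$.
\end{lemma}

\begin{proof}
We may assume $0\le g\le1$ and $c\ge0$. With player~1 again replaced by chance,
Theorem~\ref{thm:martin} gives a function $w$ on the subtree at $h$ with $w(h)>c$.
Choose $\varepsilon>0$ such that $z=w-\varepsilon\theta$ satisfies $z(h)\ge c$. We
have $p(z)\ge z(y)$ whenever $p=\sigma(y)$ or $p\in\Delta(y)$. Let $\rho$ choose a
child at which $z$ does not decrease, until the first node with $z<0$, and play
cautiously from there on. As long as $z\ge0$ we have $\theta\le1/\varepsilon$, so
$\rho$ passes $\theta$ from $h$.

Under $\rho$ and any $\pi$, the process $z$, stopped when it becomes negative, is
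a submartingale. It stays in $[-1,1]$, because only moves of player~2 can decrease
it and these leave $\theta$ unchanged. Its limit is at most $g$: either the process
is stopped at a negative value, or $\lim z(x_n)\le\limsup w(x_n)\le g(x)$.
Therefore $\E_h^{\rho,\pi}g\ge z(h)\ge c$.
\end{proof}

\subsection{Lexicographic thresholds}

The next lemma is the core of the argument. The proof restricts player~2 to moves
that concede nothing on the first payoff, and then merges the first two payoffs.
The test protects the first payoff while the induction takes care of the others.

\begin{lemma}\label{lem:lex}
Let $f=(f_1,\dots,f_d)$ be a bounded payoff such that $\sigma$ ensures
$\E f\ge_\lex0$. For every test $\theta$, some pure strategy passes $\theta$ from
the root and ensures $\E f\ge_\lex0$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all reduced arenas at once. Define
\[
u(h)=\inf_\pi\E_h^{\sigma,\pi}f_1,\qquad
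u_\infty(x)=\limsup_n u(x_n),\qquad
W=\{f_1>u_\infty\}.
\]
Then $u(\rt)\ge0$. Player~2 can choose his behavior separately below different
children. Hence $u(h)=\sigma(h)(u)$ at player-1 nodes, and $u(h)\le p(u)$ for all
$p\in\Delta(h)$ at player-2 nodes. Since $u(x_n)\le\E_{x_n}^{\sigma,\pi}f_1$,
L\'evy's law gives
\begin{equation}\label{eq:levy}
f_1\ge u_\infty\quad\text{almost surely under }\Prb^{\sigma,\pi},
\text{ for every }\pi .
\end{equation}
Add to $\theta$ the test that Lemma~\ref{lem:null} provides for
$\{f_1<u_\infty\}$. From now on, every pure strategy that passes $\theta$ from $h$
ensures $f_1\ge u_\infty$ almost surely from~$h$.

Call a node $h$ \emph{strict} if some pure strategy passes $\theta$ from $h$ and
ensures $\E_hf_1>u(h)$. Fix such a \emph{witness} for each strict node. Call
$p\in\Delta(h)$ \emph{tight} if $p(u)=u(h)$ and the support of $p$ contains no
strict node.

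\step{Step 1: nodes of player~1.}
Let $h$ be a player-1 node that is not strict. No child $y$ has $u(y)>u(h)$, since
moving to $y$ and using Lemma~\ref{lem:approx} would make $h$ strict. As
$\sigma(h)$ has full support, all children satisfy $u(y)=u(h)$. It follows that no
child is strict.

\step{Step 2: securing the first payoff.}
Suppose that $\rho$ passes $\theta$ from $h$. Let $\rho^+$ start at $h$, follow
$\rho$ until the first strict node (possibly $h$ itself), and then follow the
witness of that node. This strategy also passes $\theta$ from $h$. We claim that
for every $\pi$,
\begin{equation}\label{eq:secure}
\E_h^{\rho^+,\pi}f_1\ge u(h),
\end{equation}
and that in case of equality, almost surely no strict node is visited, only tight
distributions are used, and the play is not in $W$.

By Step~1, the process $u$, stopped at the first strict node, is a bounded
submartingale. Let $U$ be its limit. Given that the first strict node is $y$, the
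expectation of $f_1$ exceeds $U=u(y)$. On the plays without a strict node,
$f_1\ge u_\infty=U$ almost surely. Thus $\E f_1\ge\E U\ge u(h)$. If the first
inequality is an equality, then strict nodes and $W$ have probability~$0$. If the
second is an equality too, then all conditional expected increments of $u$ vanish,
so the distributions used are tight. This proves the claim.

Taking $\rho$ cautious in~\eqref{eq:secure} proves the lemma if $d=1$ or
$u(\rt)>0$. If the root is strict, its witness proves the lemma. We therefore
assume that $d\ge2$, that $u(\rt)=0$, and that the root is not strict.

\step{Step 3: the tight arena.}
Every player-2 node that is not strict has a tight distribution. Otherwise
\eqref{eq:secure} would be strict for cautious $\rho$ and all $\pi$, making the
node strict. Let $Z$ be the arena obtained by allowing only tight distributions
and keeping the nodes that can then be reached from the root with positive
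probability. By Step~1, $Z$ has no strict node. It keeps all moves of player~1 at
its nodes, it is reduced for $\sigma$, and $\theta$ restricts to a test on $Z$. In
$Z$, the process $u$ is a martingale under every pair of strategies.

Let $\rho$ be a pure strategy of $Z$ that passes $\theta$ from $h\in Z$. Extend it
to $T$ by playing cautiously outside $Z$. It still passes $\theta$ from $h$, so
Step~2 gives the following alternative.
\begin{itemize}
\item[$(*)$] For every strategy $\pi$ of $T$, either $\E_h^{\rho^+,\pi}f_1>u(h)$,
or the following all hold: $\E_h^{\rho^+,\pi}f_1=u(h)$,
$\Prb_h^{\rho^+,\pi}(W)=0$, and $\Prb_h^{\rho^+,\pi}=\Prb_h^{\rho,\pi'}$ for some
strategy $\pi'$ of $Z$.
\end{itemize}

\step{Step 4: player~2 can avoid $W$.}
For every $h\in Z$, the infimum of $\Prb_h^{\sigma,\pi}(W)$ over the strategies
$\pi$ of $Z$ is $0$. Otherwise Lemma~\ref{lem:approx}, applied in $Z$, would give a
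pure $\rho$ that passes $\theta$ from $h$ and ensures $\Prb_h(W)>0$ in $Z$. The
second case of $(*)$ could then never occur, and $h$ would be strict.

The infimum is attained, by a restarting argument as in~\cite{GH10,KMSW17}. For
each $y\in Z$, choose $\pi^y$ in $Z$ with $\Prb_y^{\sigma,\pi^y}(W)\le1/4$. A phase
that starts at $y$ follows $\pi^y$ until the first node $y'$ with
$\Prb_{y'}^{\sigma,\pi^y}(W)>1/2$, where a new phase starts. Each phase ends with
conditional probability at most $1/2$, so almost surely some phase never ends. By
L\'evy's law, almost no play on which a given phase never ends is in $W$. Starting
the first phase at $h$ thus gives a strategy $\pi_h$ of $Z$ with
$\Prb_h^{\sigma,\pi_h}(W)=0$.

\step{Step 5: merging two payoffs.}
Scale $f_2$ so that $|f_2|\le1$. Let $g=3$ on $W$ and $g=f_2$ elsewhere, and put
$f'=(g,f_3,\dots,f_d)$. We show that $\sigma$ ensures $\E f'\ge_\lex0$ in~$Z$.

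Let $\pi$ be a strategy of $Z$. Let $\pi^*$ follow $\pi$ until the first node $y$
with $\E_y^{\sigma,\pi}g>2$, and then switch to $\pi_y$. By L\'evy's law, $g\le2$
on almost all plays without a switch. Hence $\Prb^{\sigma,\pi^*}(W)=0$. Together
with~\eqref{eq:levy}, this shows that $f_1=u_\infty$ and $g=f_2$ almost surely
under $(\sigma,\pi^*)$. Since $u$ is a bounded martingale in $Z$, we get
$\E^{\sigma,\pi^*}f_1=u(\rt)=0$. The hypothesis on $\sigma$ now gives
$\E^{\sigma,\pi^*}f'\ge_\lex0$.

If the switch has probability $0$, then $\pi$ and $\pi^*$ induce the same measure.
Otherwise, the switch replaces conditional expectations of $g$ that exceed $2$ by
conditional expectations that are at most $1$, so
$\E^{\sigma,\pi}g>\E^{\sigma,\pi^*}g\ge0$. In both cases
$\E^{\sigma,\pi}f'\ge_\lex0$.

By induction, some pure strategy $\rho$ of $Z$ passes $\theta$ from the root and
ensures $\E f'\ge_\lex0$ in $Z$. Let $\pi$ be any strategy of $T$, and apply $(*)$
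at the root. In the first case, $\E^{\rho^+,\pi}f_1>0$. In the second case,
$g=f_2$ almost surely and
$\E^{\rho^+,\pi}f=(0,\E^{\rho,\pi'}f')\ge_\lex0$. So $\rho^+$ is the required
strategy.
\end{proof}

\subsection{Convex complements and unbounded payoffs}

Call an arena \emph{convex} if every $\Delta(h)$ is closed under countable convex
combinations. In a convex arena, every countable convex combination of measures
$\Prb^{\sigma_k,\pi_k}$ is of the form $\Prb^{\sigma,\pi}$: at each node of
positive probability, use the conditional distribution of the next node. If all
$\sigma_k$ are equal, we can take $\sigma=\sigma_k$.

\begin{lemma}\label{lem:arena}
Let $T$ be a convex arena, let $f$ be an integrable payoff with values in $\R^d$,
and let $\R^d\setminus C$ be convex. If $\sigma$ ensures $\E f\in C$, then so does
some pure strategy that always chooses in the support of~$\sigma$.
\end{lemma}

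\begin{proof}
\emph{Separation.}
The set $K=\{\E^{\sigma,\pi}f:\pi\}$ is convex and disjoint from
$D=\R^d\setminus C$. By lexicographic separation~\cite{MLS87}, there is an affine
map $L$ into some $\R^{d'}$ with $L\ge_\lex0$ on $K$ and $L<_\lex0$ on $D$. We
recall the proof, by induction on $d$. If one of the sets is empty, as happens for
$d=0$, take $L$ constant. Otherwise choose a nonconstant affine function $\ell$
with $\ell\ge0$ on $K$ and $\ell\le0$ on $D$. Separate the intersections of $K$ and
$D$ with the hyperplane $\{\ell=0\}$ by a map $L'$, extend $L'$ affinely, and take
$L=(\ell,L')$. After replacing $f$ by $L\circ f$, it remains to treat the condition
$\E f\ge_\lex0$.

\step{Reduction to bounded payoffs.}
We use a change of measure in the manner of Doob's $h$-transform. Delete the nodes
that have probability $0$ under all pairs of strategies, and let
\[
m(h)=\sup_{\sigma',\pi}\E_h^{\sigma',\pi}(1+\|f\|).
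\]
Then $m(\rt)<\infty$. Otherwise we could mix, with weights $2^{-k}$, measures under
which $\E\|f\|\ge4^k$, contradicting integrability. We have $m(y)\le m(h)$ for the
children $y$ of a player-1 node $h$, and $p(m)\le m(h)$ for $p\in\Delta(h)$. Hence
$m$ is finite everywhere and is a supermartingale under all strategies.

Construct an arena $T'$ as follows. Replace each $p\in\Delta(h)$ by the
distribution that gives probability $p(y)m(y)/m(h)$ to each child $y$. After a move
of player~1 from $h$ to $y$, insert a chance node that continues to $y$ with
probability $m(y)/m(h)$. In both cases the remaining probability goes to a new
branch without choices. The strategies of $T$ and $T'$ correspond one-to-one, and
we identify the plays of $T$ with the plays of $T'$ that avoid the new branches.
The measures $P$ and $P'$ induced by corresponding strategies satisfy
\begin{equation}\label{eq:density}
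P'(y)=P(y)\,m(y)/m(\rt)\qquad(y\in T).
\end{equation}

Let $B$ be the set of plays $x$ of $T$ on which $m(x_n)$ has a finite limit
$m_\infty(x)\ge\|f(x)\|$. Supermartingale convergence and L\'evy's law give
$P(B)=1$. Define $\tilde f=m(\rt)f/m_\infty$ on $B$ and $\tilde f=0$ elsewhere.
This payoff is bounded and does not depend on the strategies. Let $R=P+P'$. By
martingale convergence, the densities of $P$ and $P'$ with respect to $R$ are
$R$-almost everywhere the limits of $P(x_n)/R(x_n)$ and $P'(x_n)/R(x_n)$. So
\eqref{eq:density} gives $dP'=(m_\infty/m(\rt))\,dP$ on $B$, and
$\int\tilde f\,dP'=\int f\,dP$.

Finally, reduce $T'$ with respect to $\sigma$ and apply Lemma~\ref{lem:lex} to
$\tilde f$ and the constant test. At the deleted nodes, choose any child in the
support of $\sigma$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
For a set $C\subseteq\R^d$, the following are equivalent.
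\begin{enumerate}
\item The set $\R^d\setminus C$ is convex.
\item For every turn-based game with public observation, every initial state $s$,
and every integrable payoff $f$ with values in $\R^d$, if a strategy $\sigma$
ensures $\E_sf\in C$, then some pure strategy ensures $\E_sf\in C$.
\end{enumerate}
The pure strategy can be chosen to play only actions to which $\sigma$ gives
positive probability.
\end{theorem}

\begin{proof}
If (1) fails, some convex combination of two points $v,v'\notin C$ lies in $C$. Let
player~1 choose once between two absorbing states with payoffs $v$ and $v'$. Then
(2) fails.

Assume (1). We remove the hidden state by the method of Gimbert, Renault, Sorin,
Venel, and Zielonka~\cite{GRSVZ16}. The \emph{weight} of a history from $s$ is the
product of its transition probabilities. For a public history $h$, let $q(h)$ be
the total weight of the histories that produce it. Form an arena from the public
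histories with $q(h)>0$. At $h$, the owner of the last observation chooses any
distribution on actions. Action $c$ leads to a chance node, which moves to $hco$
with probability $q(hco)/q(h)$. This arena is convex and has the same strategies as
the game.

The probability of a history is its weight times a factor that depends only on the
strategies and the public history. So the public play has the same distribution in
the game and in the arena. Moreover, the conditional distribution of the history
given the public history is proportional to the weight, whatever the strategies.

We claim that there is a single Borel function $\hat f$ of the public play that is
a version of $\E_s^{\sigma',\pi}[f\mid\text{public play}]$ for all $\sigma',\pi$.
If $f$ is the indicator of a cylinder, take the upper limit of its conditional
probabilities given longer and longer public histories. These do not depend on the
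strategies, and martingale convergence proves the claim. The bounded real functions
that satisfy the claim form a vector space. It is closed under bounded monotone
limits: take the upper limit of the versions, and replace infinite values by $0$.
By the monotone class theorem, it contains all bounded Borel functions. For
integrable $f$, treat the truncations of each coordinate in the same way, using
dominated convergence.

Now $\hat f$ is integrable and has the same expectation as $f$ under all
strategies. Lemma~\ref{lem:arena} applied to $\hat f$ gives (2) and the last
assertion.
\end{proof}

\begin{corollary}\label{cor:main}
The following hold in every turn-based game with public observation, and in
particular in every \CoT\ game, from every initial state.
\begin{enumerate}
\item Let $\varphi$ be an objective. If a randomized strategy ensures
$\Prb(\varphi)\ge\eta$, so does a pure strategy, and likewise for
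$\Prb(\varphi)>\eta$. In particular, pure optimal, almost-sure winning, and
positive winning strategies exist whenever randomized ones do.
\item The same holds for finite disjunctions of strict or non-strict lexicographic
thresholds on expectations of integrable payoffs.
\item For every integrable payoff $f$ and every $\sigma$ there is a pure $\rho$
with the following property: for every $\pi$ there is $\pi'$ such that
$\E^{\rho,\pi}f\ge_\lex\E^{\sigma,\pi'}f$.
\end{enumerate}
\end{corollary}

\begin{proof}
A set that is downward closed for the lexicographic order is convex, and so is an
intersection of such sets taken on different groups of coordinates. This gives (1)
and (2). For (3), let $C$ be the lexicographic upward closure of
$\{\E^{\sigma,\pi'}f:\pi'\}$.
\end{proof}

Item (1) answers the question of~\cite{CDGH}. For POMDPs, item (3) is the
lexicographic theorem of~\cite{MR25}.

\begin{remark}[Hidden actions]
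Theorem~\ref{thm:main} also holds for \CoT\ games in which the players see the
states but not each other's actions, provided that $f$ depends only on the states.
In such a game, the conditional distribution of player~1's action given the state
history does not depend on $\pi$. Replacing $\sigma$ by this distribution preserves
the law of the state sequence. So we may assume that $\sigma$ depends only on the
state history.

Take the convex arena whose nodes record the states and the actions of player~1. At
a player-2 state, $\Delta(h)$ consists of all mixtures of the transition
distributions available there. Against $\sigma$, each strategy of this arena gives
the same law on state sequences as a strategy that depends only on the state
history. Hence $\sigma$ ensures $\E f\in C$ in the arena, and
Lemma~\ref{lem:arena} applies. The resulting pure strategy does not use the actions
of player~2.
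\end{remark}

Finite dimension is needed, even in finite deterministic \CoT\ games.

\begin{example}\label{ex:countable}
Player~2 first decides which player will count. In each later round, that player
either continues or stops for good. Let $X_n$ be the event that player~1 counts and
stops at her $n$-th move, for $n\ge1$. Define $Y_n$ in the same way for player~2,
and let $Y_\infty$ be the event that he counts forever. Player~1 wants to ensure
\[
\Prb(Y_\infty)>0\quad\text{or}\quad
\Prb(X_n)\neq2^{-n}\Prb(Y_n)\ \text{ for some }n\ge1 .
\]
This is a countable disjunction of strict thresholds on bounded payoffs, so its
negation is a convex condition.

She succeeds by stopping with probability $1/2$ at every move. Indeed, let $q$ be
the probability that she is asked to count. If the condition failed, we would have
$\Prb(Y_n)=q$ for all $n$ and $q+\sum_n\Prb(Y_n)=1$, which is impossible.

No pure strategy succeeds. If she stops at move $n$, then player~2 lets her count
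with probability $1/(1+2^n)$, and otherwise counts to $n$ himself. If she never
stops, he always lets her count.
\end{example}

\section{Conclusion}

The table compares our results with the corresponding entries in~\cite{CDGH}.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & In~\cite{CDGH} & Here\\
\hline
Pure strategies in \CoT\ games & $\varepsilon>0$ &
 $\varepsilon\ge0$ (Cor.~\ref{cor:main})\\
Games with exact derandomization & POMDPs &
 public observation (Th.~\ref{thm:main})\\
Winning conditions & one threshold & convex complement (Th.~\ref{thm:main})\\
Reduction for {\sf Os} and {\sf Pa} games & exponential &
 polynomial (Th.~\ref{thm:transitions})\\
Probabilities eliminated & rational & algebraic (Th.~\ref{thm:transitions})\\
\hline
\end{tabular}
\end{center}

Randomized strategies are strictly more powerful in \CoC\ and \OsT\ games and in
all larger classes~\cite[Remark~2]{CDGH}. Corollary~\ref{cor:main} therefore
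settles the last open entry of the classification.

\appendix
\section{Proof of Theorem~\ref{thm:martin}}

The argument is that of~\cite{Mar98}. If $c\le0$, take $w=0$. Assume $c>0$, and
write $V_h(w)=\inf_{p\in\Delta(h)}p(w)$. Two auxiliary players, I and II, start at
the root with $w(\rt)=c$. At a node $h$, player~I assigns values $w(y)\in[0,1]$ to
the children, subject to $V_h(w)\ge w(h)$. Player~II then moves to a child with
$w(y)>0$. Legal moves always exist. Player~I wins if the resulting play $x$
satisfies $\limsup_nw(x_n)\le g(x)$. This is a Borel game of perfect information,
so one of the players has a winning strategy~\cite[Theorem~20.5]{Kec95}.

A winning strategy of player~I defines $w$ at the children of every node that
player~II can reach. Put $w=0$ below all nodes where $w=0$. This function has the
required properties.

Suppose instead that player~II has a winning strategy, and let $\varepsilon>0$. We
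recursively attach to some nodes $h$ a position that is consistent with this
strategy and ends at $h$, with last value $w(h)$. The root receives the initial
position. Suppose that $h$, at depth $n$, has a position. For each child $y$, let
$v(y)$ be the infimum of $w'(y)$ over the legal moves $w'$ that player~II answers
by $y$, or $1$ if there is no such move.

We have $V_h(v)\le w(h)$. Otherwise $w'=\max(v-\gamma,0)$ would be legal for some
$\gamma>0$, and its answer $y$ would satisfy $v(y)\le w'(y)=v(y)-\gamma$. For each
child $y$ that is an answer, extend the position by a move with
$w(y)\le v(y)+\varepsilon2^{-n}$ that is answered by~$y$. Put $w=1$ at the other
children and at all their descendants.

Now $V_h(w)\le w(h)+\varepsilon2^{-n}$ at every node $h$ of depth $n$. Also
$g(x)\le\limsup_nw(x_n)$ on every play, because either $w$ is eventually $1$ or the
play comes from a run won by player~II. Choose $\pi(h)\in\Delta(h)$ with
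$\pi(h)(w)\le w(h)+2\varepsilon2^{-n}$. Then $w(x_n)+4\varepsilon2^{-n}$ is a
bounded supermartingale under $\pi$. It converges almost surely to a limit that is
at least $g$, so $\E^\pi g\le c+4\varepsilon$. For small $\varepsilon$ this
contradicts the choice of~$c$. \qed

\end{document}
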